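\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

\title[Hochschild homology via leading terms]{Hochschild homology of twisted graded\\
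Hecke algebras via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ be a graded Hecke algebra extended by a twisted group algebra. For real
parameters, Solleveld showed that algebraic families of virtual representations identify
$HH_*(\HH)$ with a space of invariant differential forms, and that $HH_0(\HH)$ consists of
the regular linear forms on the Grothendieck group of $\HH$. We give a short algebraic
proof, valid for all complex parameters and all finite real reflection groups. It needs no
tempered representations, no Langlands classification and no case-by-case analysis.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $B$ be a unital $\C$-algebra and let $R_\C(B)$ be the complexified Grothendieck group
of its finite dimensional representations. An algebraic family of $B$-representations over
a nonsingular affine variety $Y$ maps the Hochschild homology $HH_n(B)$ to the space
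$\Omega^n(Y)$ of algebraic $n$-forms. So does a virtual family, that is, a $\C$-linear
combination of algebraic families. Solleveld \cite{Sol} computed the Hochschild homology of
twisted graded Hecke algebras by means of such maps, in preparation for the case of
reductive $p$-adic groups. Our aim is an elementary proof of his main theorem.\\

\textbf{Twisted crossed products.}\\
Let $G$ be a finite group with a 2-cocycle $\natural$, and let $\{T_g : g\in G\}$ be the
standard basis of the twisted group algebra $\C[G,\natural]$. Define scalars
$\natural^w(h)$ by
\[
T_hT_wT_h^{-1}=\natural^w(h)\,T_{hwh^{-1}}\qquad h,w\in G.
\]
If $G$ acts on a nonsingular complex affine variety $V$, we put
\[
\Omega^n_\natural(V)=\Big(\bigoplus\nolimits_{w\in G}\Omega^n(V^w)\,T_w\Big)^G,
\quad\text{where}\quad h(\omega T_w)=h(\omega)\,T_hT_wT_h^{-1}.
\]
In \cite{Sol} this space is written as
$\big(\bigoplus_w\Omega^n(V^w)\otimes\natural^w\big)^G$. Our starting point is an explicit
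form of \cite[Theorem 1.2]{Sol}.

\begin{thmintro}\label{thm:A}
\textup{(see Theorem \ref{thm:crossed})}\\
There are virtual families $\nu^0_w$ over $V^w$, induced from the cyclic groups
$\langle w\rangle$, which give an isomorphism of $\cO(V)^G$-modules
\[
HH_n\big(\cO(V)\rtimes\C[G,\natural]\big)\to\Omega^n_\natural(V).
\]
\end{thmintro}

\textbf{Twisted graded Hecke algebras.}\\
Now let $G=W\rtimes\Gamma$, where $W$ is a finite real reflection group acting on a complex
vector space $\ft$ and $\Gamma$ acts by diagram automorphisms. A parameter function $k$ and
a 2-cocycle $\natural$ of $\Gamma$ determine an algebra
$\HH=\HH(\ft,W,k)\rtimes\C[\Gamma,\natural]$. It is filtered, with associated graded algebra
$\cO(\ft)\rtimes\C[G,\natural]$. The following is the main theorem.

\begin{thmintro}\label{thm:B}
\textup{(see Proposition \ref{prop:exist} and Theorem \ref{thm:main})}\\
For every complex parameter function $k$ there are virtual families
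$\nu_w=\{\nu_{w,v}:v\in\ft^w\}$ of $\HH$-representations, indexed by $w\in G$, such that:
\enuma{
\item The $\nu_{w,v}$ span $R_\C(\HH)$, and all linear relations among them follow from
$\nu_{hwh^{-1},hv}=\natural^w(h)\nu_{w,v}$.
\item The families $\nu_w$ induce isomorphisms $HH_n(\HH)\to\Omega^n_\natural(\ft)$.
\item The trace pairing identifies $HH_0(\HH)$ with the space of linear forms on
$R_\C(\HH)$ that are regular along every algebraic family.
}
\end{thmintro}

For Weyl groups and real $k$ this is the content of \cite[Theorem 2.8]{Sol}. There the
families are obtained from a bijection between the Grothendieck groups for $k$ and for $0$
\cite{SolAHA,SolHomAHA}, which rests on harmonic analysis for affine Hecke algebras. The
isomorphism is then established with minimal collections of tempered families, a
deformation of the parameters and formal completions. Ciubotaru and He \cite{CiHe} proved
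part (c) for Weyl groups and complex $k$, when $\Gamma$ is cyclic and $\natural$ is
trivial. They use the Langlands classification and construct the necessary elliptic
representations case by case.

Our proof has three steps.
\begin{itemize}
\item A parabolically induced family is a filtered algebra homomorphism. Hence part (b)
follows from Theorem \ref{thm:A}, for any equivariant collection of such families whose
leading terms are the $\nu^0_w$.
\item To find such a collection one only has to know that every character of
$\C[G,\natural]$ is the restriction of a virtual character of $\HH$. This holds because
$HH_0(\C[G,\natural])$ is spanned by idempotents and embeds in $HH_0(\HH)$.
\item The characters of the resulting families are triangular with respect to
$\dim\ft^w$. That gives parts (a) and (c).
\end{itemize}
Several ingredients are known. The filtration and the cycles in Lemma \ref{lem:cocentre}
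come from \cite{SolHomGHA}. The fact that characters separate linear combinations of
idempotents (Lemma \ref{lem:idem}) is due to He \cite[\S 2.2]{He}, who applies it to
$p$-adic groups and affine Hecke algebras. Lemma \ref{lem:char} is an instance of the usual
Mackey filtration, compare \cite[\S 4.4]{CiHe}. We include proofs of all three. The new
point is that, together with a comparison of leading terms, they can replace the analytic
and the case-by-case arguments.\\

\textbf{Tempered families and the centre.}\\
Our argument also applies to the particular families $\nu^1_w$ of \cite{Sol}, and it yields
the decomposition of $HH_n(\HH)$ found there. The definitions of these objects rely on two
known facts about tempered representations, recalled as (T1) and (T2) in Paragraph
\ref{par:tempered}. They are used only for the next result.

\begin{thmintro}\label{thm:C}
\textup{(see Corollary \ref{cor:tempered})}\\
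Let $W$ be a Weyl group and let $k$ be real. Theorem \ref{thm:B} holds for the families
$\nu^1_w$. Moreover $HH_n(\HH)$ is canonically a direct sum of $\cO(\ft)^G$-submodules
$HH_n(\HH)^\fd$, indexed by the association classes $\fd$ of discrete series
representations $\delta$ of parabolic subalgebras. Each $HH_n(\HH)^\fd$ embeds in the
$n$-forms on the families attached to $\fd$, where $z\in\cO(\ft)^G$ acts as multiplication
by $v\mapsto z(cc(\delta)+v)$.
\end{thmintro}

Here $cc(\delta)\in\ft$ represents the central character of $\delta$. In
\cite[Corollary 2.13]{Sol} the same formula for the action is asserted with target
$\Omega^n_\natural(\ft)$. We do not reprove that clause, because it fails for $W=S_4$
(Example \ref{ex:S4}).\\

\textbf{Structure of the paper.}\\
Section \ref{sec:crossed} treats the maps attached to virtual families and proves Theorem
\ref{thm:A}. In Paragraph \ref{par:cocentre} we find a basis of $HH_0(\HH)$, which we use
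in Paragraph \ref{par:rep} to construct the families $\nu_w$. Theorem \ref{thm:B} is proved
in Paragraph \ref{par:HH} and Theorem \ref{thm:C} in Paragraph \ref{par:tempered}.

\section{Twisted crossed product algebras}\label{sec:crossed}

\subsection{Algebraic families of representations}\

We write $C_n(B,M)=M\otimes B^{\otimes n}$ for the Hochschild complex of a $B$-bimodule
$M$, and $C_n(B)=C_n(B,B)$. Elements of $R_\C(B)$ are identified with their characters.

An algebraic family over an affine variety $Y$ is an algebra homomorphism
$\pi:B\to M_N(\cO(Y))$. Its member at $y\in Y$ is denoted $\pi_y$. Let $Y$ be nonsingular.
The generalized trace and the Hochschild--Kostant--Rosenberg (HKR) map
\cite[\S 1.2--1.3]{Lod} give a chain map
\[
\ch_\pi:C_*(B)\to\Omega^*(Y),\qquad b_0\otimes\cdots\otimes b_n\mapsto
\tfrac1{n!}\tr\big(\pi(b_0)\,d\pi(b_1)\cdots d\pi(b_n)\big),
\]
where $\Omega^*(Y)$ has the zero differential. The induced map on homology is $HH_n(\pi)$.
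These constructions commute with pullback along morphisms of varieties, and we extend them
linearly to virtual families. The next statement is \cite[Lemma 1.7]{Sol}; we prove it at
the generic point.

\begin{lem}\label{lem:family}
Let $\nu$ be a virtual family over $Y$ with $\nu_y=0$ in $R_\C(B)$ for all $y\in Y$. Then
$HH_n(\nu)=0$.
\end{lem}
\begin{proof}
We may assume that $Y$ is irreducible, with function field $K$. Then $\Omega^n(Y)$ embeds
in $\Omega^n_{K/\C}$. A $K\otimes B$-module with a finite $K$-basis defines a map
$HH_n(B)\to\Omega^n_{K/\C}$, by the above formula. The basis does not matter, since inner
automorphisms of $M_N(K)$ act trivially on Hochschild homology. A basis adapted to a
composition series shows that the map depends only on the class of the module in the
Grothendieck group. The character of $\nu$ on $K\otimes B$ is zero, and in characteristic
zero the irreducible characters are linearly independent. So the class of $\nu$ in the
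complexified Grothendieck group is zero.
\end{proof}

\subsection{Hochschild homology}\

Let $G$, $\natural$ and $V$ be as in the introduction, and put
$A=\cO(V)\rtimes\C[G,\natural]$. Conjugation by the $T_h$ is an action of $G$, so
\begin{equation}\label{eq:cocycle}
\natural^w(h'h)=\natural^{hwh^{-1}}(h')\,\natural^w(h).
\end{equation}
A sum $\sum_w\omega_wT_w$ lies in $\Omega^n_\natural(V)$ if and only if
$h^*\omega_{hwh^{-1}}=\natural^w(h)\omega_w$ for all $h,w\in G$.

For a chain $z=f_0T_g\otimes f_1\otimes\cdots\otimes f_n$ with $f_i\in\cO(V)$ we write
\[
\bar z=\tfrac1{n!}\,f_0\,df_1\cdots df_n\big|_{V^g}.
\]
We use the twisted HKR theorem \cite[Corollary 2.12]{Nis}, see also \cite[\S 2]{BDN}: the
map $z\mapsto\bar z$ induces an isomorphism
\begin{equation}\label{eq:HKR}
H_n\big(\cO(V),\cO(V)T_g\big)\to\Omega^n(V^g).
\end{equation}
In Section \ref{sec:Hecke} the action on $V$ is linear. Then \eqref{eq:HKR} follows from
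the K\"unneth formula for $V=V^g\oplus(1-g)V$, because the Koszul complex shows that the
second factor contributes only $\C$ in degree zero.

For a subgroup $P\subset G$ and a representation $\tau$ of $\C[P,\natural]$, let
$I(P,\tau)$ be the family
\[
I(P,\tau,v)=\ind_{\cO(V)\rtimes\C[P,\natural]}^A(\C_v\otimes\tau)\qquad v\in V^P.
\]
It is realized on $\C[G,\natural]\otimes_{\C[P,\natural]}\tau$. There the $T_g$ act
independently of $v$, and $f\in\cO(V)$ acts on $T_h^{-1}\otimes\tau$ by the scalar
$f(h^{-1}v)$. Hence, for $z$ as above,
\begin{equation}\label{eq:induced}
\ch_{I(P,\tau)}(z)=\frac1{|P|}\sum_{h\in G:\ hgh^{-1}\in P}
\tr\tau(T_hT_gT_h^{-1})\;h(\bar z)\big|_{V^P}.
\end{equation}
The algebra $\C[\langle w\rangle,\natural]$ is commutative and semisimple, so each linear
form on it is a virtual character. Let $\tau_w$ be the one with value
$|\langle w\rangle|/|Z_G(w)|$ at $T_w$ and value $0$ at the other $T_g$. We define
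\[
\nu^0_w=I(\langle w\rangle,\tau_w).
\]
By \eqref{eq:induced},
\begin{equation}\label{eq:norm}
\sum\nolimits_{w\in G}\ch_{\nu^0_w}(z)\,T_w=|Z_G(g)|^{-1}\sum\nolimits_{h\in G}h(\bar zT_g).
\end{equation}
The right hand side is $G$-invariant. In degree zero this means that
\begin{equation}\label{eq:equi}
\nu^0_{hwh^{-1},hv}=\natural^w(h)\,\nu^0_{w,v}\quad\text{in }R_\C(A).
\end{equation}
The $\nu^0_{w,v}$ are the trace functions called $\nu_{w,v}$ in \cite{Sol}.

\begin{thm}\label{thm:crossed}
The map $\sum_wHH_n(\nu^0_w)T_w:HH_n(A)\to\Omega^n_\natural(V)$ is an isomorphism of
$\cO(V)^G$-modules.
\end{thm}
\begin{proof}
We begin with a standard reduction, compare \cite{Lor}. Put $\cO=\cO(V)$. As $A$ is free
over $\cO$ on both sides, the bar resolution of $\cO$ induces a free $A$-bimodule
resolution $F_*=A\otimes\cO^{\otimes *}\otimes A$ of $A\otimes_\cO A$. The group $G$ acts
on it by
\[
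h(a\otimes x\otimes a')=aT_h^{-1}\otimes h(x)\otimes T_ha',
\]
and multiplication identifies the coinvariants $(A\otimes_\cO A)_G$ with $A$. So $(F_*)_G$
is a projective resolution of $A$, and $HH_n(A)\cong H_n(\cO,A)_G$. This isomorphism comes
from the inclusion $C_*(\cO,A)\subset C_*(A)$, since the inclusion of $F_*$ in the bar
resolution of $A$ lifts the multiplication map.

By \eqref{eq:HKR}, $HH_n(A)$ is therefore the space of coinvariants of
$\bigoplus_g\Omega^n(V^g)T_g$. By \eqref{eq:norm}, our map is on each conjugacy class a
nonzero multiple of the averaging map from coinvariants to invariants. Thus it is bijective
and $\cO(V)^G$-linear.
\end{proof}

\section{Twisted graded Hecke algebras}\label{sec:Hecke}

Let $\ft_\R$ be a Euclidean space with complexification $\ft$. Let $\Phi\subset\ft_\R^*$ be
a reduced root system with basis $\Delta$ and reflection group $W$. It need not be
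crystallographic or span $\ft_\R^*$. Let $\Gamma$ be a finite group that acts orthogonally
on $\ft_\R$ and stabilizes $\Delta$, and put $G=W\rtimes\Gamma$. We fix a $G$-invariant
function $k:\Phi\to\C$ and a 2-cocycle $\natural$ of $\Gamma$, inflated to $G$. The algebra
$\HH$ is the tensor product, as a vector space, of its subalgebras $\cO(\ft)$ and
$\C[G,\natural]$. For $f\in\cO(\ft)$, $\alpha\in\Delta$ and $\gamma\in\Gamma$ one has
\[
fT_{s_\alpha}-T_{s_\alpha}s_\alpha(f)=k_\alpha\frac{f-s_\alpha(f)}{\alpha},\qquad
T_\gamma fT_\gamma^{-1}=\gamma(f),
\]
see \cite{Lus} and \cite[\S 2]{SolHomGHA}. Extend the length function of $W$ to $G$ by
$\ell(u\gamma)=\ell(u)$. Induction on the length gives
\begin{equation}\label{eq:length}
fT_x\in T_x\,x^{-1}(f)+\sum\nolimits_{\ell(x')<\ell(x)}T_{x'}\,\cO(\ft)\qquad x\in G.
\end{equation}
The degree of polynomials defines a filtration on $\HH$ and on $C_*(\HH)$, with
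\[
\gr\HH=A:=\cO(\ft)\rtimes\C[G,\natural]\quad\text{and}\quad\gr C_*(\HH)=C_*(A).
\]
All our filtrations are increasing, exhaustive and indexed by $\Z_{\geq0}$. By the five
lemma and passage to the union,
\begin{equation}\label{eq:gr}
\text{a filtered chain map $\Psi$ is a quasi-isomorphism if $\gr\Psi$ is one.}
\end{equation}

We call $P\subset G$ parabolic if $P=W_J\rtimes\Gamma'$, where $J\subset\Delta$ and
$\Gamma'\subset\Gamma$ stabilizes $J$. Then $\HH^P=\cO(\ft)\otimes\C[P,\natural]$ is a
subalgebra of $\HH$, and $\cO(\ft)^P$ is central in it. Let $\ft^P$ be the fixed space of
$P$ and $\ft_P$ its orthogonal complement. We regard polynomials on such subspaces as
polynomials on $\ft$, via orthogonal projection. Thus
\[
\HH^P=\cO(\ft^P)\otimes\HH_P,
\]
where $\HH_P=\cO(\ft_P)\otimes\C[P,\natural]$ is again a twisted graded Hecke algebra.

\subsection{The cocentre}\label{par:cocentre}\

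For $w\in G$ let $P_w$ be the pointwise stabilizer of $\ft^w$. It contains $w$, so
$\ft^{P_w}=\ft^w$. Every conjugacy class contains a $w$ for which $P_w$ is parabolic.
Indeed $P_w=G_v$ for generic $v\in\ft^w_\R$, and after conjugation we may assume that $v$
is dominant. If $u\gamma$ fixes $v$, then $\gamma v$ is a dominant element of $Wv$, so
$\gamma v=v$. Hence $G_v=W_v\rtimes\Gamma_v$, which is parabolic.

Fix a set $\langle G\rangle$ of such representatives for the conjugacy classes. For
$w\in\langle G\rangle$ the algebra $\cO(\ft^w)$ commutes with $\C[P_w,\natural]$ in $\HH$.
Put
\[
E_w=\{f\in\cO(\ft^w):\natural^w(h)\,h(f)=f\text{ for all }h\in Z_G(w)\}.
\]

\begin{lem}\label{lem:cocentre}
\enuma{
\item The map $\bigoplus_{w\in\langle G\rangle}E_wT_w\to HH_0(\HH)$ is bijective.
\item The map $HH_0(\C[G,\natural])\to HH_0(\HH)$ is injective.
}
\end{lem}
\begin{proof}
(a) Consider
\[
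D_*=\bigoplus\nolimits_{w\in\langle G\rangle}
\big(\cO(\ft^w)T_w\otimes\cO(\ft^w)^{\otimes *}\big)^{Z_G(w)},
\]
where $Z_G(w)$ acts by conjugation in $A$. Since $T_w$ commutes with $\cO(\ft^w)$ in both
algebras, this is a subcomplex of $C_*(A)$ and of $C_*(\HH)$, with the same differential.
By the HKR theorem its homology is $\bigoplus_w(\Omega^*(\ft^w)T_w)^{Z_G(w)}$. Theorem
\ref{thm:crossed} and \eqref{eq:norm} show that $D_*\to C_*(A)$ is a quasi-isomorphism. By
\eqref{eq:gr}, so is $D_*\to C_*(\HH)$. Now take degree zero.\\
(b) Modulo commutators $T_w$ equals $\natural^w(h)T_{hwh^{-1}}$. So $HH_0(\C[G,\natural])$
is spanned by the $T_w$ with $w\in\langle G\rangle$ and $1\in E_w$. By part (a) these are
linearly independent in $HH_0(\HH)$.
\end{proof}

\subsection{Representation theory}\label{par:rep}\

We first recall the separation result of \cite[\S 2.2]{He}, with its proof.

\begin{lem}\label{lem:idem}
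Let $B$ be a $\C$-algebra which is a finite module over a finitely generated central
subalgebra $Z$. Let $a\in B$ be a linear combination of idempotents, with $\chi(a)=0$ for
all $\chi\in R_\C(B)$. Then $a\in[B,B]$.
\end{lem}
\begin{proof}
Suppose first that $B$ has finite dimension. Let $L_1,\dots,L_r$ be its simple modules and
let $e_1,\dots,e_r$ represent the conjugacy classes of primitive idempotents, with
$\dim e_iL_j=\delta_{ij}$. Every idempotent is a sum of conjugates of the $e_i$, so
$a\equiv\sum_ic_ie_i$ modulo $[B,B]$. The trace on $L_j$ gives $c_j=0$.

In general $M=B/[B,B]$ is a finite $Z$-module. For a maximal ideal $\mathfrak m$ of $Z$,
the algebra $B/\mathfrak m^NB$ has finite dimension and its cocentre is
$M/\mathfrak m^NM$. So the class of $a$ lies in $\mathfrak m^NM$, for all $\mathfrak m$ and
$N$. By Krull's intersection theorem it is zero.
\end{proof}

\begin{prop}\label{prop:res}
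The restriction map $R_\C(\HH)\to R_\C(\C[G,\natural])$ is surjective.
\end{prop}
\begin{proof}
As $\C[G,\natural]$ is semisimple, $HH_0(\C[G,\natural])$ is dual to $R_\C(\C[G,\natural])$
and is spanned by idempotents. Suppose that a class in it is annihilated by $R_\C(\HH)$.
Lemma \ref{lem:idem}, with $Z=\cO(\ft)^G$, says that its image in $HH_0(\HH)$ vanishes. By
Lemma \ref{lem:cocentre}.b the class is zero.
\end{proof}

Let $P$ be parabolic and let $\sigma$ be a finite dimensional $\HH^P$-representation. For
$v\in\ft^P$ we define a representation $\sigma_v$ by $\sigma_v(T_p)=\sigma(T_p)$ and
$\sigma_v(x)=\sigma(x)+x(v)$ for $x\in\ft^*$. We put
\[
\pi(P,\sigma,v)=\ind_{\HH^P}^\HH\sigma_v,
\]
realized on $\C[G,\natural]\otimes_{\C[P,\natural]}\sigma$. Representations of $\HH_P$ are
inflated to $\HH^P$ via evaluation at $0\in\ft^P$.

An \emph{induced family} over a vector space $Y$ is a family
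$\pi:y\mapsto\pi(P,\sigma,\phi y)$ with $\phi:Y\to\ft^P$ linear. In it the $T_g$ act by
constant matrices. For $x\in\ft^*$ we have $xT_g\in T_g\,g^{-1}(x)+\C[G,\natural]$. So, up
to a constant matrix, $x$ acts on $T_g\otimes\sigma$ by the scalar $x(g\phi y)$. Hence
$\pi:\HH\to M_N(\cO(Y))$ is a filtered homomorphism, and its \emph{leading term} $\gr\pi$
is the family of $A$-representations
\begin{equation}\label{eq:lead}
y\mapsto I\big(P,\sigma|_{\C[P,\natural]},\phi y\big).
\end{equation}
We extend $\gr$ to linear combinations of induced families.

\begin{defn}\label{def:adm}
For each $w\in G$, let $\nu_w$ be a linear combination of induced families over $\ft^w$. We
call the collection $(\nu_w)_{w\in G}$ admissible if, for all $h,w\in G$ and $v\in\ft^w$:
\begin{enumerate}[(i)]
\item $(\gr\nu_w)_v=\nu^0_{w,v}$ in $R_\C(A)$,
\item $\nu_{hwh^{-1},hv}=\natural^w(h)\,\nu_{w,v}$ in $R_\C(\HH)$.
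\end{enumerate}
\end{defn}

To obtain an admissible collection that spans $R_\C(\HH)$, we need one character formula.

\begin{lem}\label{lem:char}
Let $w,w'\in\langle G\rangle$ with $\dim\ft^{w'}\leq\dim\ft^w$, and let $\sigma$ be a
finite dimensional $\HH_{P_w}$-representation. For $v\in\ft^w$ and $f\in\cO(\ft^{w'})$, the
element $fT_{w'}$ has the same trace in $\pi(P_w,\sigma,v)$ as in
$I(P_w,\sigma|_{\C[P_w,\natural]},v)$.
\end{lem}
\begin{proof}
Write $P=P_w$ and $P'=P_{w'}$. Represent each coset in $G/P$ by an element $y=ux$, where
$u\in P'$ and $x$ has minimal length in $P'yP$. The underlying vector space is
$\bigoplus_yT_y\otimes\sigma$, and we give the summand $T_y\otimes\sigma$ the height
$\ell(x)$.

The operator $T_{w'}$ permutes the summands and preserves heights. As $f$ commutes with
$T_u$ and is fixed by $u$, \eqref{eq:length} gives
\[
f\cdot(T_y\otimes\xi)\equiv T_y\otimes\sigma_v(y^{-1}(f))\xi
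\]
modulo summands of smaller height. So only the $y$ with $y^{-1}w'y\in P$ contribute to the
trace of $fT_{w'}$. For those $y\ft^w\subset\ft^{w'}$, and by the assumption on dimensions
equality holds. Then $y^{-1}(f)$ lies in $\cO(\ft^P)$, so it acts on $\sigma_v$ by the
scalar $f(yv)$. The trace is therefore
\[
\sum\nolimits_{y:\ y^{-1}w'y\in P}f(yv)\,\tr\sigma(T_y^{-1}T_{w'}T_y),
\]
which agrees with \eqref{eq:induced}.
\end{proof}

\begin{prop}\label{prop:exist}
There exists an admissible collection whose members span $R_\C(\HH)$.
\end{prop}
\begin{proof}
Let $w\in\langle G\rangle$. Proposition \ref{prop:res}, applied to $\HH_{P_w}$, provides a
$\sigma_w\in R_\C(\HH_{P_w})$ whose restriction to $\C[P_w,\natural]$ is induced from
$\tau_w$. By \eqref{eq:lead} and transitivity of induction, the leading term of
$v\mapsto\pi(P_w,\sigma_w,v)$ has the members $\nu^0_{w,v}$. For $g$ conjugate to $w$ and
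$v\in\ft^g$ we define
\[
\nu_{g,v}=|Z_G(w)|^{-1}\sum\nolimits_{h\in G:\ hwh^{-1}=g}\natural^w(h)\,
\pi(P_w,\sigma_w,h^{-1}v).
\]
Then (i) follows from \eqref{eq:equi} and (ii) from \eqref{eq:cocycle}.

Enumerate $\langle G\rangle$ as $w_1,\dots,w_r$ with $\dim\ft^{w_i}$ weakly increasing. By
Lemma \ref{lem:char}, \eqref{eq:equi} and \eqref{eq:norm},
\begin{equation}\label{eq:triangular}
\nu_{w_j,v}(fT_{w_i})=\nu^0_{w_j,v}(fT_{w_i})=\delta_{ij}f(v)\qquad
\text{for } i\leq j,\ f\in E_{w_i}.
\end{equation}
Suppose that $\chi\in R_\C(\HH)$ vanishes on $E_{w_i}T_{w_i}$ for all $i<j$. In any finite
dimensional representation, $T_{w_j}$ and $\cO(\ft^{w_j})$ can be triangularized
simultaneously, because they commute. So there are finitely many $c_l\in\C$ and
$v_l\in\ft^{w_j}$ with
\[
\chi(fT_{w_j})=\sum\nolimits_lc_lf(v_l)\qquad f\in\cO(\ft^{w_j}).
\]
By \eqref{eq:triangular}, $\chi-\sum_lc_l\nu_{w_j,v_l}$ vanishes on $E_{w_i}T_{w_i}$ for
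all $i\leq j$. Starting from an arbitrary $\chi$, after $r$ such steps we reach a virtual
character that vanishes on all $E_wT_w$. By Lemma \ref{lem:cocentre}.a it is zero.
\end{proof}

\subsection{Hochschild homology}\label{par:HH}\

Let $R_\C(\HH)^*_{\mathrm{reg}}$ be the space of linear forms $F$ on $R_\C(\HH)$ such that
$y\mapsto F(\pi_y)$ is regular for every algebraic family $\pi$. The centre $Z(\HH)$ acts
on it through the central characters of the irreducible representations.

\begin{thm}\label{thm:main}
Let $(\nu_w)_{w\in G}$ be an admissible collection.
\enuma{
\item The map $HH_n(\nu):=\sum_wHH_n(\nu_w)T_w$ is an isomorphism
$HH_n(\HH)\to\Omega^n_\natural(\ft)$.
\item All linear relations among the $\nu_{w,v}$ follow from Definition
\textup{\ref{def:adm}.ii}.
\item The trace pairing gives an isomorphism of $Z(\HH)$-modules
$HH_0(\HH)\to R_\C(\HH)^*_{\mathrm{reg}}$.
}
\end{thm}
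\begin{proof}
(a) Grade differential forms by $\deg x=\deg dx=1$ for linear functions $x$. Let
$\mathrm{Av}$ be the averaging operator of $G$ on $\bigoplus_w\Omega^*(\ft^w)T_w$. The
chain map
\[
\Psi=\mathrm{Av}\circ\sum\nolimits_w\ch_{\nu_w}T_w\;:\;C_*(\HH)\to\Omega^*_\natural(\ft)
\]
is filtered, and $\gr\Psi=\mathrm{Av}\circ\sum_w\ch_{\gr\nu_w}T_w$. By (i) and Lemma
\ref{lem:family}, $\gr\Psi$ induces the isomorphism of Theorem \ref{thm:crossed}. Hence
$\Psi$ is a quasi-isomorphism, by \eqref{eq:gr}.

Condition (ii) and Lemma \ref{lem:family} give
$h^*HH_n(\nu_{hwh^{-1}})=\natural^w(h)HH_n(\nu_w)$. So $HH_n(\nu)$ already takes values in
$\Omega^n_\natural(\ft)$, and it is the map induced by $\Psi$.\\
(b) By part (a), $\nu_{w,v}$ is evaluation at $(w,v)$ on $\Omega^0_\natural(\ft)$. These
evaluations are linearly independent on $\bigoplus_w\cO(\ft^w)T_w$. A combination of them
vanishes on the invariants precisely when its $G$-average is zero, that is, when it is a
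consequence of (ii).\\
(c) The map is well-defined and $Z(\HH)$-linear, and it does not involve $\nu$. So we may
take $\nu$ from Proposition \ref{prop:exist}. Injectivity follows from part (a). Let
$F\in R_\C(\HH)^*_{\mathrm{reg}}$. By (ii) the polynomials $v\mapsto F(\nu_{w,v})$ form an
element of $\Omega^0_\natural(\ft)$. Part (a) gives an $a\in\HH$ with
$\nu_{w,v}(a)=F(\nu_{w,v})$ for all $w$ and $v$. As the $\nu_{w,v}$ span $R_\C(\HH)$, the
form $F$ is the image of $a$.
\end{proof}

Together with Proposition \ref{prop:exist}, this completes the proof of Theorem
\ref{thm:B}.

\subsection{Tempered families and the centre}\label{par:tempered}\

We now specialize to the setting of \cite[\S 2]{Sol}. There one is given finitely many
induced families
\[
\pi_i:v\mapsto\pi(P_i,\sigma_i,v)\qquad v\in Y_i,
\]
where the subspace $Y_i\subset\ft^{P_i}$ is defined over $\R$ and $\cO(\ft)^{P_i}$ acts on
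$\sigma_i$ by evaluation at a point $\mu_i\in\ft$. They have the following property.
\begin{itemize}
\item[(T1)] The $\pi_{i,v}$ span $R_\C(\HH)$, and $\pi_{i,v}\mapsto(\gr\pi_i)_v$ extends to
a linear bijection $\zeta:R_\C(\HH)\to R_\C(A)$.
\end{itemize}
For real $k$ the $\sigma_i$ are tempered, and $\zeta$ is the map $\zeta_0$ of
\cite[\S 2.3]{SolAHA} and \cite[Theorem 2.4]{SolHomAHA}, carried over to twisted algebras
in \cite[Theorem 2.1]{Sol}. The parameters $\epsilon k$ with $\epsilon\in\C$ are obtained
by rescaling $\ft$. Solleveld's virtual representations are defined as
\[
\nu^1_{w,v}=\zeta^{-1}(\nu^0_{w,v}).
\]
The decomposition of $HH_n(\HH)$ is formulated in terms of a second property.
\begin{itemize}
\item[(T2)] The indices $i$ are partitioned into blocks $\fd$, such that the spans of the
sets $\{\pi_{i,v}:i\in\fd,\ v\in Y_i\cap\sqrt{-1}\,\ft_\R\}$ are linearly independent.
\end{itemize}
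For real $k$ one groups the $\sigma_i$ according to the discrete series representation
$\delta$ from which they arise, and one can take $\mu_i=cc(\delta)$. Then (T2) comes from
the Plancherel isomorphism \cite{DeOp}, see \cite[Theorem 2.2]{Sol}.

Let us check that the $\nu^1_{w,v}$ form virtual families. We claim that there are
$\lambda_{w,i,g}\in\C$, zero unless $g\ft^w\subset Y_i$, such that
\begin{equation}\label{eq:lambda}
\nu^0_{w,v}=\sum\nolimits_{i}\sum\nolimits_{g\in G}\lambda_{w,i,g}\,(\gr\pi_i)_{gv}
\qquad v\in\ft^w.
\end{equation}
Take a generic $u\in\ft^w$, so that $G_u=P_w$ and $gu\in Y_i$ only if $g\ft^w\subset Y_i$.
By (T1) and a comparison of $\cO(\ft)^G$-characters, we can solve \eqref{eq:lambda} for
$v=u$. By \eqref{eq:induced}, the difference of the two sides takes at $fT_x$ a value
$\sum_{h\in G/P_w}c(x,h)f(hv)$, with $c(x,h)$ independent of $v$ and $f$. The points $hu$
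are distinct, so all $c(x,h)$ vanish. This proves the claim.

For any solution of \eqref{eq:lambda} we put $\nu^1_w=\sum_{i,g}\lambda_{w,i,g}\,g^*\pi_i$.
With $c_{i,w}=|Z_G(w)|\,|P_i|^{-1}\tr\sigma_i(T_w)$ we define
\[
\begin{array}{ll}
\phi^*:\bigoplus_i\Omega^n(Y_i)\to\bigoplus_w\Omega^n(\ft^w)T_w,&
(\phi^*\omega)_w=\sum_{i,g}\lambda_{w,i,g}\,g^*\omega_i,\\[1mm]
\psi:\Omega^n_\natural(\ft)\to\bigoplus_i\Omega^n(Y_i),&
(\psi\omega)_i=\sum_{w\in P_i}c_{i,w}\,\omega_w|_{Y_i}.
\end{array}
\]
Both maps are $\cO(\ft)^G$-linear, for the actions given by restriction of polynomials.
Write $HH_n(\pi)=\bigoplus_iHH_n(\pi_i)$. Parts (a)--(c) below contain all the assertions
of \cite[Theorem 2.8]{Sol} that are not yet in Theorem \ref{thm:main}.

\begin{cor}\label{cor:tempered}
Assume \textup{(T1)}.
\enuma{
\item The collection $(\nu^1_w)$ is admissible and its members span $R_\C(\HH)$.
\item The map $HH_n(\pi)$ is injective. It is $\cO(\ft)^G$-linear when $z$ acts on
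$\Omega^n(Y_i)$ through the function $v\mapsto z(\mu_i+v)$. Its image is
$\psi(\Omega^n_\natural(\ft))$, which $\phi^*$ maps bijectively to
$\Omega^n_\natural(\ft)$.
\item The image of $HH_0(\pi)$ consists of those $(\omega_i)$ whose values $\omega_i(v)$
satisfy all linear relations that hold among the $\pi_{i,v}$.
\item Assume also \textup{(T2)} and put $HH_n(\HH)^\fd=\bigcap_{i\notin\fd}\ker HH_n(\pi_i)$.
Then
\[
HH_n(\HH)=\bigoplus\nolimits_\fd HH_n(\HH)^\fd
\]
as $\cO(\ft)^G$-modules, and $HH_n(\pi)$ embeds $HH_n(\HH)^\fd$ in
$\bigoplus_{i\in\fd}\Omega^n(Y_i)$. The summands do not change when further families are
added to the blocks, subject to \textup{(T1)} and \textup{(T2)}.
}
\end{cor}
\begin{proof}
(a) Condition (i) is \eqref{eq:lambda}, and (ii) is $\zeta^{-1}$ applied to
\eqref{eq:equi}. From \eqref{eq:induced} and \eqref{eq:norm} we get
$(\gr\pi_i)_v=\sum_{w\in P_i}c_{i,w}\nu^0_{w,v}$. Hence
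\begin{equation}\label{eq:inverse}
\pi_{i,v}=\sum\nolimits_{w\in P_i}c_{i,w}\,\nu^1_{w,v}\qquad v\in Y_i,
\end{equation}
so the $\nu^1_{w,v}$ span.\\
(b) By definition $HH_n(\nu^1)=\phi^*\circ HH_n(\pi)$. By \eqref{eq:inverse} and Lemma
\ref{lem:family}, $HH_n(\pi)=\psi\circ HH_n(\nu^1)$. Now apply Theorem \ref{thm:main}.a.
Linearity holds because $z$ acts on $\pi_{i,v}$ by the scalar $z(\mu_i+v)$.\\
(c) The condition is clearly necessary. If it holds, $(\omega_i)$ defines a linear form on
$R_\C(\HH)$ which is regular along the $\nu^1_w$. The proof of Theorem \ref{thm:main}.c
shows that this form comes from $HH_0(\HH)$.\\
(d) Consider an identity $\sum_jc_j\pi_{i_j,g_jv}=0$, valid for all $v$ in a subspace of
$\ft$ defined over $\R$. By (T2) it holds for each block separately when $v$ is imaginary,
and then by Zariski density for all $v$. Let $\nu^{1,\fd}_w$ be the part of $\nu^1_w$ with
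$i\in\fd$, and let $p_\fd$ be the projection onto $\bigoplus_{i\in\fd}\Omega^n(Y_i)$. We
apply this observation to (ii) and to \eqref{eq:inverse}. With Lemma \ref{lem:family} it
follows that $HH_n(\nu^{1,\fd})$ takes values in $\Omega^n_\natural(\ft)$ and that
\[
p_\fd\circ HH_n(\pi)=\psi\circ HH_n(\nu^{1,\fd}).
\]
By part (b) every $p_\fd$ therefore preserves the image of $HH_n(\pi)$, which gives the
decomposition. Adding families can only shrink the summands, while their sum remains
$HH_n(\HH)$. So they stay the same.
\end{proof}

Two choices of tempered families can be compared through their union, so the decomposition
in part (d) is canonical. This proves Theorem \ref{thm:C}. The following example shows why
we describe the action of the centre on $\bigoplus_{i\in\fd}\Omega^n(Y_i)$ rather than on
$\Omega^n_\natural(\ft)$.

\begin{ex}\label{ex:S4}
Let $G=W=S_4$ act on $\ft=\C^4$, with $k\in\R_{>0}$ and $\natural$ trivial. We take one
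family $\pi_i$ for each conjugacy class of parabolic subgroups, induced from the Steinberg
representation. Each of them is a block. Let $w=(12)(34)$ and $v=(a,a,b,b)$ with
$a\neq b$. By \eqref{eq:induced},
\[
8\nu^0_{w,v}=I(1,\mathrm{triv},v)-2I(\langle(12)\rangle,\mathrm{sgn},v)
-2I(\langle(34)\rangle,\mathrm{sgn},v)+4I(P_w,\mathrm{sgn},v).
\]
The two middle terms belong to the same block $\fd$, that of $P=\langle(12)\rangle$. Hence
\[
-4\nu^{1,\fd}_{w,v}=\pi\big(P,\mathrm{St},(a,a,b,b)\big)+\pi\big(P,\mathrm{St},(b,b,a,a)\big).
\]
The central characters of these two representations are the $S_4$-orbits of
\[
(a-\tfrac k2,\,a+\tfrac k2,\,b,\,b)\quad\text{and}\quad(b-\tfrac k2,\,b+\tfrac k2,\,a,\,a),
\]
which are distinct. Now $\nu^{1,\fd}_{w,v}$ vanishes on the other summands of $HH_0(\HH)$,
and on $HH_0(\HH)^\fd$ it is $HH_0(\nu^1)$ followed by evaluation at $(w,v)$. So
$\cO(\ft)^G$ does not act on that evaluation through a single character, contrary to
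\cite[Lemma 2.6]{Sol} and the last clause of \cite[Corollary 2.13]{Sol}.
\end{ex}

\begin{thebibliography}{SolHomGHA}

\bibitem[BDN]{BDN} J. Brodzki, S. Dave, V. Nistor,
``The periodic cyclic homology of crossed products of finite type algebras'',
Adv. Math. {\bf 306} (2017), 494--523.

\bibitem[CiHe]{CiHe} D. Ciubotaru, X. He,
``The cocenter of the graded affine Hecke algebra and the density theorem'',
J. Pure Appl. Algebra {\bf 220} (2016), 382--410.

\bibitem[DeOp]{DeOp} P. Delorme, E.M. Opdam,
``The Schwartz algebra of an affine Hecke algebra'',
J. reine angew. Math. {\bf 625} (2008), 59--114.

\bibitem[He]{He} X. He,
``Modular representations of reductive $p$-adic groups and the kernel of the trace map'',
arXiv:2611.16847, 2026.

\bibitem[Lod]{Lod} J.-L. Loday, \emph{Cyclic homology}, 2nd edition, Springer, 1998.

\bibitem[Lor]{Lor} M. Lorenz, ``On the homology of graded algebras'',
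Comm. Algebra {\bf 20} (1992), 489--507.

\bibitem[Lus]{Lus} G. Lusztig, ``Affine Hecke algebras and their graded version'',
J. Amer. Math. Soc. {\bf 2} (1989), 599--635.

\bibitem[Nis]{Nis} V. Nistor,
``A non-commutative geometry approach to the representation theory of reductive $p$-adic
groups: Homology of Hecke algebras, a survey and some new results'',
in: \emph{Noncommutative geometry and number theory}, Aspects Math. E37, Vieweg, 2006.

\bibitem[Sol1]{SolHomGHA} M. Solleveld, ``Homology of graded Hecke algebras'',
J. Algebra {\bf 323} (2010), 1622--1648.

\bibitem[Sol2]{SolAHA} M. Solleveld,
``On the classification of irreducible representations of affine Hecke algebras with
unequal parameters'', Represent. Theory {\bf 16} (2012), 1--87.

\bibitem[Sol3]{SolHomAHA} M. Solleveld, ``Hochschild homology of affine Hecke algebras'',
J. Algebra {\bf 384} (2013), 1--35.

\bibitem[Sol4]{Sol} M. Solleveld,
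``Hochschild homology of twisted crossed products and twisted graded Hecke algebras'',
arXiv:2201.11186, 2022. Our references are to the arXiv version.

\end{thebibliography}

\end{document}
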